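\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hf}{\tfrac12}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Z}{\mathcal Z}
\newcommand{\J}{\mathcal J}
\newcommand{\head}[1]{\bigskip\begin{center}\textsc{#1}\end{center}\nopagebreak}
\begin{document}

\begin{center}
{\large\textsc{The Fourth Moment of the Riemann Zeta-Function\\ off the Critical Line:\\ A Short Proof of the Spectral Decomposition}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\def\thefootnote{}\footnotetext{\emph{Mathematics Subject Classification.} 11M06, 11F72, 11F66.}}

\head{Abstract}

\noindent We give a short proof of the spectral decomposition, due to Ivi\'c and Motohashi, of
\[
\int_{-\infty}^\infty|\zeta(\tau+it)|^4g(t)\,dt\qquad(\hf<\tau<1),
\]
for their full class of weights $g$. The proof needs no continuation in four complex variables, no Mellin--Barnes integrals and no contour around zeros of $\zeta(s)$. It gives the main term in closed form.

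\head{1. Introduction}

An exact identity links the fourth moment of $\zeta(s)$ to the spectrum of the modular group. Motohashi [Mo1], [Mo3, Chapter 4] found it on the critical line. Ivi\'c and Motohashi [IM, Theorem 1] obtained its counterpart to the right of that line, and derived from it bounds and omega results for the error term of the fourth moment. Our purpose is to prove their theorem briefly and completely.

The integral to be decomposed is
\[
\mathcal L(g;\tau)=\int_{-\infty}^\infty|\zeta(\tau+it)|^4g(t)\,dt\qquad(\hf<\tau<1).\tag{1.1}
\]
We keep the \emph{basic assumption} of [IM]. For some large constant $A$ (here $A\ge100$ will do), $g$ is regular and $O((1+|t|)^{-A})$ for $|\IM t|\le A$; moreover $g$ is even, and real for real $t$. We write $g_c(u)=\int_{-\infty}^\infty g(t)\cos(ut)\,dt$.

Identities of this kind have been reached in the following ways.

\medskip
a) In [Mo1], [Mo3] and [IM] the four zeta-factors are given independent arguments. The non-diagonal part is expanded by Kuznetsov's formula in a remote region of $\mathbb C^4$, and is then continued back. This continuation is the long part of the proof. It requires a study of Mellin--Barnes integrals in five variables, and a contour that passes around complex zeros of $\zeta(s)$. It leaves a main term of up to thirteen pieces, eight of which are singular at the point wanted.

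\medskip
b) Bruggeman and Motohashi [BM] replace the Kloosterman sums by a Poincar\'e series on $\mathrm{PSL}_2(\mathbb R)$ and the Kirillov model. They then appeal to the same continuation.

\medskip
c) Later treatments use regularized periods (Michel and Venkatesh [MV], Nelson [N]), a pre-trace formula on $2\times2$ matrices (Wu [Wu]), periods on $\mathrm{GL}(3)$ (Kwan [Kw]), or additive reciprocity (Blomer, Humphries, Khan and Milinovich [BHKM]). These aim at wider generality. They work adelically, or in higher rank, or with weights that have prescribed zeros.

\medskip
We keep the arithmetic of a) and replace its analysis by three simple steps.

First, the four arguments are never separated. We fix the shift $n$ in $\sum_m d(m)d(m+n)W(m/n)$ and deform only $d(m+n)$, by one variable $s$, leaving $W$ untouched. The test function in Kuznetsov's formula is then $X^{2s}$ times a function independent of $s$. Its transforms converge, and decay by Bessel's equation, all the way to $s=\hf$, so they need no continuation.

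Secondly, a rotation of the path of integration merges the two signs in Kuznetsov's formula. One tabulated integral then gives the hypergeometric weight.

Thirdly, what remains is to take a pair of poles across a line, once in $s$ and twice in $\tau$. One local lemma does this, and each crossing gives one explicit residue. The case $\tau=\frac34$ follows by continuity.

The splitting into diagonal and shifted sums goes back to Atkinson [A]. The successive use of the formulas of Ramanujan, Vorono\"{\i} and Kuznetsov is due to Kuznetsov [K] and Motohashi [Mo1], [Mo2]. So is the additive divisor identity in Lemma 4 (see [Mo2, Theorem 3]), which we prove afresh. That the weight is an integral of a product of two Bessel functions was observed in [BM, (2.35)]. Rotation and indentation of paths are classical devices.

The theorem is stated in Section 2 and proved in Section 3. Section 4 matches our main term with that of [IM] and corrects two slips in the latter. Formula numbers of [IM] refer to the arXiv version.

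\head{2. The spectral decomposition -- notation and result}

Put $e(x)=\exp(2\pi ix)$ and $\sigma_a(n)=\sum_{d\mid n}d^a$, let $d(n)=\sigma_0(n)$, and let $c_E$ be Euler's constant. Let
\[
\psi_j(x+iy)=\sqrt y\sum_{n\ne0}\rho_j(n)K_{i\kappa_j}(2\pi|n|y)e(nx)\qquad(j\ge1)
\]
be an orthonormal Hecke basis of Maass cusp forms for the modular group, with parities $\varepsilon_j=\pm1$ and Hecke eigenvalues $t_j(n)$. Let
\[
\psi_{j,k}(z)=\rho_{j,k}(1)\sum_{n\ge1}t_{j,k}(n)n^{k-1/2}e(nz)\qquad(1\le j\le\vartheta(k))
\]
be an orthonormal Hecke basis of holomorphic cusp forms of weight $2k$. The Hecke series are $H_j(s)=\sum t_j(n)n^{-s}$ and $H_{j,k}(s)=\sum t_{j,k}(n)n^{-s}$. As in [BM, (1.23)],
\[
\alpha_j=\frac{|\rho_j(1)|^2}{\cosh\pi\kappa_j},\qquad
\alpha_{j,k}=\frac{\Gamma(2k)}{2^{4k-1}\pi^{2k+1}}|\rho_{j,k}(1)|^2 .
\]
With $F$ the hypergeometric function and $\RE\xi>-\hf$, define
\begin{gather}
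W_\tau(x)=(x(1+x))^{-\tau}g_c\bigl(\log(1+1/x)\bigr),\tag{2.1}\\
\Xi(\xi)=\frac{\Gamma^2(\hf+\xi)}{\Gamma(1+2\xi)}\int_0^\infty W_\tau(x)x^{-1/2-\xi}F(\hf+\xi,\hf+\xi;1+2\xi;-1/x)\,dx,\tag{2.2}\\
\Lambda(r)=\RE\Bigl\{\Bigl(1+\frac i{\sinh\pi r}\Bigr)\Xi(ir)\Bigr\}.\tag{2.3}
\end{gather}
This $\Lambda(r)$ is the function $\Lambda(r;\tau,g)$ of [IM, (2.8)]. Note that $\Lambda((\hf-2k)i)=2\Xi(2k-\hf)$.

\medskip
THEOREM 1. \emph{If $\hf<\tau<1$ and $g$ satisfies the basic assumption, then}
\[
\mathcal L(g;\tau)=\Z_r+\Z_d+\Z_c+\Z_h,\tag{2.4}
\]
\emph{where}
\begin{align*}
\Z_d&=\sum_{j\ge1}\alpha_jH_j^2(\hf)H_j(2\tau-\hf)\Lambda(\kappa_j),\\
\Z_c&=\frac1\pi\int_{-\infty}^\infty\frac{|\zeta(\hf+ir)|^4|\zeta(2\tau-\hf+ir)|^2}{|\zeta(1+2ir)|^2}\Lambda(r)\,dr,\\
\Z_h&=\sum_{k\ge1}\sum_{j=1}^{\vartheta(2k)}\alpha_{j,2k}H_{j,2k}^2(\hf)H_{j,2k}(2\tau-\hf)\Lambda((\hf-2k)i),\\
\Z_r&=\frac{\zeta^4(2\tau)}{\zeta(4\tau)}g_c(0)+P(\tau)-Q(\tau)+
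\begin{cases}R(\tau)&(\tau<\frac34),\\0&(\tau\ge\frac34).\end{cases}
\end{align*}
\emph{Here $P(\tau)=2(\partial_a+2c_E)(\partial_b+2c_E)\Phi(a,b)\big|_{a=b=0}$, and}
\begin{align*}
\Phi(a,b)&=\frac{\zeta(2\tau+a+b)\zeta(2\tau-1-a-b)}{\zeta(2+2a+2b)}\int_0^\infty W_\tau(x)x^a(1+x)^b\,dx,\\
Q(\tau)&=8\pi\zeta^2(2\tau-1)\Bigl\{\Bigl(c_E-\frac{\zeta'}{\zeta}(2\tau-1)\Bigr)g((1-\tau)i)+\frac i2g'((1-\tau)i)\Bigr\},\\
R(\tau)&=\frac{2\zeta^2(2\tau-1)\zeta^2(2-2\tau)}{\zeta(4-4\tau)}\sum_\pm(1\mp\sec2\pi\tau)\,\Xi\bigl(\pm(2\tau-\tfrac32)\bigr).
\end{align*}

\head{3. Proof of the spectral decomposition}

To treat the three parts of the spectrum together, let $f$ run over the forms $\psi_j$, $\psi_{j,k}$ and the Eisenstein series $E_r$ $(r\in\mathbb R)$, with the data
\[
\begin{array}{c|cccc}
f&t_f(n)&H_f(s)&\xi_f&\varepsilon_f\\ \hline
\psi_j&t_j(n)&H_j(s)&i\kappa_j&\varepsilon_j\\
\psi_{j,k}&t_{j,k}(n)&H_{j,k}(s)&k-\hf&0\\
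E_r&n^{-ir}\sigma_{2ir}(n)&\zeta(s+ir)\zeta(s-ir)&ir&1
\end{array}
\]
and the measure
\[
\int Y(f)\,d\mu(f)=\sum_j\alpha_jY(\psi_j)+2\sum_{k,j}\alpha_{j,k}Y(\psi_{j,k})+\frac1\pi\int_{-\infty}^\infty\frac{Y(E_r)\,dr}{|\zeta(1+2ir)|^2}.
\]
Besides classical facts on $\zeta(s)$ and on special functions, we use four standard tools.

\medskip
\emph{Hecke theory} [Mo3, Chapters 2 and 3]. We have $t_f(n)\ll n^{1/2+\varepsilon}$ uniformly in $f$, the set $|\xi_f|\le K$ has measure $O(K^2)$ for $K\ge1$, and
\[
\zeta(2s)\sum_{l\ge1}d(l)t_f(l)l^{-s}=H_f^2(s)\qquad(\RE s>\tfrac32).\tag{3.1}
\]
For cusp forms, $H_f$ is entire, and is $O(|\xi_f|^2)$ on compact subsets of $\RE s\ge\hf$. Also $H_j(\hf)=0$ if $\varepsilon_j=-1$, and $H_{j,k}(\hf)=0$ if $k$ is odd.

\medskip
\emph{Ramanujan's expansion} [T, \S1.5]. The sum $r_q(n)=\sum_{h\bmod q,\,(h,q)=1}e(hn/q)$ satisfies $|r_q(n)|\le\sum_{d\mid(n,q)}d$, and
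\[
\sigma_{1-w}(n)=\zeta(w)\sum_{q\ge1}r_q(n)q^{-w}\qquad(\RE w>1).\tag{3.2}
\]

\emph{Vorono\"{\i}'s formula} [J, Theorem 1.7]. Put $B_+=K_0$, $B_-=-\frac\pi2Y_0$ and $\ell_q(y)=\log(y/q^2)+2c_E$. If $h\bar h\equiv1\pmod q$ and $V\in C^2(0,\infty)$ has compact support, then
\begin{multline}
\sum_{m\ge1}d(m)e(hm/q)V(m)=\frac1q\int_0^\infty V(y)\ell_q(y)\,dy\\
+\frac4q\sum_\pm\sum_{l\ge1}d(l)e(\pm l\bar h/q)\int_0^\infty V(y)B_\pm\bigl(4\pi\sqrt{ly}/q\bigr)\,dy.\tag{3.3}
\end{multline}

\emph{Kuznetsov's formula} [Mo3, Theorems 2.3 and 2.5]. Put
\[
\J^+_\xi(X)=\frac{\pi(J_{-2\xi}(X)-J_{2\xi}(X))}{2\sin\pi\xi},\qquad
\J^-_\xi(X)=2\cos(\pi\xi)K_{2\xi}(X),
\]
and $\hat\varphi_\pm(\xi)=\int_0^\infty\varphi_\pm(X)\J^\pm_\xi(X)\,dX/X$. If $\varphi_\pm\in C^3(0,\infty)$ and $(X\partial_X)^\nu\varphi_\pm\ll\min(X^3,X^{-3})$ for $0\le\nu\le3$, then for $n,l\ge1$
\begin{multline}
\sum_\pm\sum_{q\ge1}\frac{S(n,\pm l;q)}q\,\varphi_\pm\Bigl(\frac{4\pi\sqrt{nl}}q\Bigr)\\
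=\int t_f(n)t_f(l)\bigl(\hat\varphi_+(\xi_f)+\varepsilon_f\hat\varphi_-(\xi_f)\bigr)\,d\mu(f),\tag{3.4}
\end{multline}
where $S$ is the Kloosterman sum. Note that $\J^+_{k-1/2}=(-1)^k\pi J_{2k-1}$ and $\J^-_{k-1/2}=0$.

\medskip
Now let $W\in C^{80}(0,\infty)$ satisfy, with some $\theta>\frac34$,
\[
(x\partial_x)^\nu W(x)\ll\min(x^{80},x^{-\theta})\qquad(0\le\nu\le80).\tag{3.5}
\]
For $\hf\le\RE s\le3$ our test functions, and their spectral weight, are
\begin{gather}
\varphi_\pm(X)=\frac4\pi\Bigl(\frac X2\Bigr)^{2s}\int_0^\infty W(x)B_\pm(X\sqrt x)\,dx,\tag{3.6}\\
\Theta_s(f)=\hat\varphi_+(\xi_f)+\varepsilon_f\hat\varphi_-(\xi_f).\notag
\end{gather}

\textbf{Lemma 1.} \emph{We have}
\begin{gather}
(X\partial_X)^\nu\varphi_\pm(X)\ll X^{2\RE s-1/2}(1+X)^{-40}\qquad(0\le\nu\le40),\tag{3.7}\\
\Theta_s(f)\ll(1+|\xi_f|)^{-19},\tag{3.8}
\end{gather}
\emph{uniformly for bounded $s$, with constants depending on $W$ only through $(3.5)$. The transforms $\hat\varphi_\pm(\xi)$ are regular for $\hf<\RE s<3$, $|\RE\xi|<\frac14$. Each $\Theta_s(f)$ is regular in this range of $s$ and continuous up to $\RE s=\hf$.}

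\medskip
\textbf{Proof.} Denote the integral in (3.6) by $T[W]$. Since $B_\pm(z)\ll z^{-1/2}$ for $z>0$, we have $T[W]\ll X^{-1/2}$. Moreover
\[
X\partial_XT[W]=-2T[(xW)'],\qquad T[W]=\pm4X^{-2}T[(xW')'].
\]
The first identity comes from the substitution $x\mapsto x/X^2$. The second comes from two integrations by parts and Bessel's equation $\partial_xx\partial_xB_\pm(X\sqrt x)=\pm\frac14X^2B_\pm(X\sqrt x)$. The functions $(xW)'$ and $(xW')'$ satisfy (3.5) with $80$ lowered by $1$ and $2$, respectively. Applying the first identity $\nu$ times, and the second twenty times or not at all, we get (3.7). The transforms therefore converge locally uniformly, which gives the regularity and continuity.

For real $r$ we have [W, \S\S6.21--6.22]
\[
\J^\pm_{ir}(X)=2\int_0^\infty\cos\bigl(\hf X(e^u\pm e^{-u})\bigr)\cos(2ru)\,du\ll1+|r|+|\log X|;
\]
for the bound, estimate trivially up to $u=1+|\log X|$ and integrate by parts once beyond that point. Also $|\J^+_{k-1/2}|\le\pi$. The operator $(X\partial_X)^2\pm X^2$ is symmetric for $dX/X$ and multiplies $\J^\pm_\xi$ by $4\xi^2$. Moving it ten times onto $\varphi_\pm$, as (3.7) permits, we get (3.8).

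\medskip
\textbf{Lemma 2.} \emph{Put}
\[
\Xi_s(\xi)=\frac{\Gamma^2(s+\xi)}{\Gamma(1+2\xi)}\int_0^\infty W(x)x^{-s-\xi}F(s+\xi,s+\xi;1+2\xi;-1/x)\,dx.
\]
\emph{Then $\hat\varphi_+(k-\hf)=(-1)^k\Xi_s(k-\hf)$ for $k\ge1$. For $|\RE\xi|<\frac14$, $\xi\ne0$,}
\[
\hat\varphi_+(\xi)+\hat\varphi_-(\xi)=-\sum_\pm\frac{\cos^2\frac\pi2(s\pm\xi)}{\sin(\pm\pi\xi)}\,\Xi_s(\pm\xi).\tag{3.9}
\]

\textbf{Proof.} By [W, \S13.45, (1)], for $x>0$ and $\RE(s+\xi)>0$,
\begin{multline*}
\int_0^\infty X^{2s-1}K_0(X\sqrt x)J_{2\xi}(X)\,dX\\
=2^{2s-2}\frac{\Gamma^2(s+\xi)}{\Gamma(1+2\xi)}x^{-s-\xi}F(s+\xi,s+\xi;1+2\xi;-1/x).
\end{multline*}
Hence $\int_0^\infty\varphi_+(X)J_{2\xi}(X)\,dX/X=\Xi_s(\xi)/\pi$. The double integral converges absolutely, because $J_{2\xi}(X)\ll_\xi X^{2\RE\xi}$ for $|\RE\xi|<\frac14$, and $|J_{2k-1}|\le1$. This proves the first assertion, and also
\[
\hat\varphi_+(\xi)=\frac{\Xi_s(-\xi)-\Xi_s(\xi)}{2\sin\pi\xi}.
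\]
The double integral for $\hat\varphi_-(\xi)$ converges absolutely too. Integrate first over $X$, and write $B_-(z)=\hf(K_0(iz)+K_0(-iz))$. In the term with $K_0(\pm iX\sqrt x)$, turn the path through the angle $\mp\frac\pi2$. The integrand decays exponentially in the quadrant swept out, so
\[
\int_0^\infty X^{2s-1}K_0(\pm iX\sqrt x)\J^-_\xi(X)\,dX=e^{\mp\pi is}\int_0^\infty X^{2s-1}K_0(X\sqrt x)\J^-_\xi(\mp iX)\,dX.
\]
Since $\J^-_\xi(\mp iX)=\pi\bigl(e^{\pm\pi i\xi}J_{-2\xi}(X)-e^{\mp\pi i\xi}J_{2\xi}(X)\bigr)/(2\sin\pi\xi)$, we obtain
\[
\hat\varphi_-(\xi)=\frac{\cos(\pi(s-\xi))\,\Xi_s(-\xi)-\cos(\pi(s+\xi))\,\Xi_s(\xi)}{2\sin\pi\xi}.
\]
Addition gives (3.9).

\medskip
The next lemma does all the analytic continuation that we need.

\medskip
\textbf{Lemma 3.} \emph{Let $p$ be a non-constant linear function of $\lambda$, and let $U$ be a disc whose centre $\lambda_0$ has $p(\lambda_0)\in i\mathbb R\setminus\{0\}$. Let $G(\xi,\lambda)$ be even in $\xi$, let $(\xi^2-p^2)^2G$ be regular near $i\mathbb R\times U$, and let $G\ll|\xi|^{-2}$ uniformly in $U$ as $\xi\to\pm i\infty$. Then}
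\[
C(\lambda)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}G(\xi,\lambda)\,d\xi,
\]
\emph{considered for $\RE p>0$, continues analytically to a neighbourhood of $\lambda_0$. Where $\RE p<0$, the continuation equals $C(\lambda)-2\Res_{\xi=p}G$.}

\medskip
\textbf{Proof.} Indent the path by small semicircles to the left of $p(\lambda_0)$ and to the right of $-p(\lambda_0)$. The new integral is regular near $\lambda_0$. By Cauchy's theorem it equals $C(\lambda)$ if $\RE p>0$, and $C(\lambda)-\Res_pG+\Res_{-p}G$ if $\RE p<0$. As $G$ is even, the two residues are opposite.

\medskip
\textbf{Lemma 4.} \emph{If $(3.5)$ holds with $\theta>1$, then for $n\ge1$}
\begin{multline}
\sum_{m\ge1}d(m)d(m+n)W\Bigl(\frac mn\Bigr)=n\sum_{q\ge1}\frac{r_q(n)}{q^2}\int_0^\infty W(x)\ell_q(nx)\ell_q(n+nx)\,dx\\
+\frac{\sqrt n}2\int t_f(n)H_f^2(\hf)\Theta_{1/2}(f)\,d\mu(f).\tag{3.10}
\end{multline}

\textbf{Proof.} Formula (3.3) holds for $V(y)=W(y/n)$. Indeed, multiply $W$ by $\omega((\log x)/Y)$, where $\omega\in C_c^\infty(\mathbb R)$ and $\omega(0)=1$, and let $Y\to\infty$. The bounds (3.5) and (3.7) are uniform in $Y\ge1$, so dominated convergence applies to both sides.

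Put $\beta=2s-1$ and
\[
D(s)=\sum_{m\ge1}d(m)\sigma_{-\beta}(m+n)W(m/n).
\]
This is regular for $\RE s>\hf$ and tends to the left side of (3.10) as $s\downarrow\hf$. Let first $2<\RE s<3$. Expand $\sigma_{-\beta}(m+n)$ by (3.2) and apply (3.3) to the sum over $m$. We get
\[
D(s)=U_1(s)+\frac{n^{1-s}}{2(2\pi)^\beta}\zeta(2s)\sum_{l\ge1}\frac{d(l)}{l^s}\sum_\pm\sum_{q\ge1}\frac{S(n,\pm l;q)}q\varphi_\pm\Bigl(\frac{4\pi\sqrt{nl}}q\Bigr),
\]
where
\[
U_1(s)=n\zeta(1+\beta)\sum_{q\ge1}r_q(n)q^{-2-\beta}\int_0^\infty W(x)\ell_q(nx)\,dx.
\]
The sums converge absolutely, since $|S(n,\pm l;q)|\le q$ and $\varphi_\pm(X)\ll X^{3/2}$. By (3.4), (3.8) and (3.1),
\[
D(s)=U_1(s)+\frac{n^{1-s}}{2(2\pi)^\beta}\int t_f(n)H_f^2(s)\Theta_s(f)\,d\mu(f).\tag{3.11}
\]

By Lemma 1, every term of (3.11) is regular for $\hf<\RE s<3$, except that the Eisenstein part is regular only off the line $\RE s=1$. That part is $n^{1-s}(2\pi)^{-\beta}(2\pi i)^{-1}\int_{-i\infty}^{i\infty}G\,d\xi$, with
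\[
G=n^{-\xi}\sigma_{2\xi}(n)\frac{\zeta^2(s+\xi)\zeta^2(s-\xi)}{\zeta(1+2\xi)\zeta(1-2\xi)}\bigl(\hat\varphi_+(\xi)+\hat\varphi_-(\xi)\bigr).
\]
Since $\zeta$ has no zero with real part $1$, Lemma 3 applies with $p=s-1$ at $s=1+i$. Thus, after the crossing, the right side of (3.11) acquires the term
\[
U_2(s)=2n^{1-s}(2\pi)^{-\beta}\Res_{a=0}G\big|_{\xi=s-1-a}.
\]

To compute it, note that
\[
s-\xi=1+a,\quad s+\xi=\beta-a,\quad1+2\xi=\beta-2a,\quad1-2\xi=2-\beta+2a.
\]
The pole is that of $\zeta^2(1+a)$, so the other factors matter only modulo $a^2$. The lower sign in (3.9) drops out, because $\cos^2\frac\pi2(1+a)=O(a^2)$. For the upper sign, $-\sin\pi\xi=\cos\frac\pi2(\beta-2a)$. Euler's transformation [L, \S9.5] gives
\[
\Xi_s(\xi)=\frac{\Gamma^2(\beta-a)}{\Gamma(\beta-2a)}\int_0^\infty W(x)x^a(1+x)^{-\beta}F(-a,-a;\beta-2a;-1/x)\,dx.
\]
At $a=0$ this $F$ has value $1$ and $a$-derivative $0$, so it may be replaced by $1$. Put
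\[
\eta(w)=2\Gamma(w)\cos(\tfrac\pi2w)\zeta(w)=(2\pi)^w\zeta(1-w).
\]
The factors of $G$ with arguments $\beta-a$ and $\beta-2a$ combine to
\[
\frac{\eta^2(\beta-a)}{2\eta(\beta-2a)}=\hf\eta(\beta)+O(a^2).
\]
Therefore, by (3.2),
\begin{align*}
U_2(s)&=n\zeta(1-\beta)\Res_{a=0}\zeta^2(1+a)\frac{\sigma_{\beta-1-2a}(n)}{\zeta(2-\beta+2a)}\int_0^\infty\frac{W(x)(nx)^a}{(n+nx)^\beta}\,dx\\
&=n\zeta(1-\beta)\sum_{q\ge1}r_q(n)q^{\beta-2}\int_0^\infty\frac{W(x)\ell_q(nx)}{(n+nx)^\beta}\,dx.
\end{align*}

The last expression is regular for $\hf<\RE s<1$. Hence (3.11), with $U_2$ added on the right, holds in this whole strip. Now let $s\downarrow\hf$. The function
\[
\zeta(1+\beta)q^{-\beta}+\zeta(1-\beta)q^\beta(n+nx)^{-\beta}
\]
is regular at $\beta=0$, with value $\ell_q(n+nx)$. By the maximum principle it is $O_{n,\delta}((q(1+x))^\delta)$ for $|\beta|\le\delta<1$. So $U_1+U_2$ tends to the first term on the right of (3.10). The spectral term tends to the second, by Lemma 1.

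\medskip
\textbf{Proof of Theorem 1.} Let $\tau$ be complex, $\hf<\RE\tau<2$. Moving the path in $\int g(t)e^{iut}dt$ to $\IM t=A$ gives $g_c^{(\nu)}(u)\ll e^{-Au}$ for $u\ge0$, $\nu\le80$. Hence $W=W_\tau$ satisfies (3.5) with $\theta=2\RE\tau$, locally uniformly in $\tau$. With this $W$, put
\[
\Z(\tau)=\int H_f^2(\hf)H_f(2\tau-\hf)\Theta_{1/2}(f)\,d\mu(f).
\]
By Lemma 1, the cuspidal part of $\Z(\tau)$ is regular throughout the strip, and the Eisenstein part is regular off the line $\RE\tau=\frac34$. At $s=\hf$, formula (3.9) reads
\[
\hat\varphi_+(\xi)+\hat\varphi_-(\xi)=\frac12\sum_\pm\Bigl(1\mp\frac1{\sin\pi\xi}\Bigr)\Xi(\pm\xi),\tag{3.12}
\]
which is $\Lambda(r)$ when $\xi=ir$ and $\tau$, $r$ are real. For even $k$ and real $\tau$, Lemma 2 gives $2\Theta_{1/2}(\psi_{j,k})=\Lambda((\hf-k)i)$. Odd Maass forms and odd $k$ contribute nothing. Thus $\Z(\tau)=\Z_d+\Z_c+\Z_h$ for real $\tau$.

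For $\RE\tau\ne1$ let
\[
I(\tau)=\int_{-\infty}^\infty\zeta^2(\tau+it)\zeta^2(\tau-it)g(t)\,dt,
\]
so that $I(\tau)=\mathcal L(g;\tau)$ for $\hf<\tau<1$. If $\RE\tau>1$, we multiply out the Dirichlet series and separate the diagonal:
\[
I(\tau)=\frac{\zeta^4(2\tau)}{\zeta(4\tau)}g_c(0)+2\sum_{n\ge1}n^{-2\tau}\sum_{m\ge1}d(m)d(m+n)W_\tau(m/n).
\]
Insert (3.10). All sums converge absolutely, and the spectral terms add up to $\Z(\tau)$. For the main terms use $\ell_q(y)=(\partial_a+2c_E)(y/q^2)^a|_{a=0}$ and
\[
\sum_{n,q\ge1}\frac{r_q(n)}{n^{2\tau-1-a-b}q^{2+2a+2b}}=\frac{\zeta(2\tau-1-a-b)\zeta(2\tau+a+b)}{\zeta(2+2a+2b)},
\]
which follows from (3.2). They add up to $P(\tau)$. So for $1<\RE\tau<2$
\[
I(\tau)=\frac{\zeta^4(2\tau)}{\zeta(4\tau)}g_c(0)+P(\tau)+\Z(\tau).\tag{3.13}
\]
The first two terms on the right are regular for $\hf<\RE\tau<2$, $\tau\ne1$. It remains to cross two lines.

At $\tau=1+i$, apply Lemma 3 to $I(\tau)$, with $p=\tau-1$ and $G=2\pi\zeta^2(\tau+\xi)\zeta^2(\tau-\xi)g(i\xi)$. The left side of (3.13) acquires
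\[
4\pi\Res_{a=0}\zeta^2(1+a)\zeta^2(2\tau-1-a)g((1-\tau+a)i)=Q(\tau),
\]
which is regular for $\hf<\RE\tau<1$. This proves (2.4) for $\frac34<\tau<1$.

At $\tau=\frac34+i$, apply Lemma 3 to the Eisenstein part of $\Z(\tau)$, with $p=2\tau-\frac32$ and
\[
G=2\zeta^2(\hf+\xi)\zeta^2(\hf-\xi)\frac{\zeta(1+p+\xi)\zeta(1+p-\xi)}{\zeta(1+2\xi)\zeta(1-2\xi)}\bigl(\hat\varphi_+(\xi)+\hat\varphi_-(\xi)\bigr).
\]
The right side of (3.13) acquires
\[
\frac{4\zeta^2(\hf+p)\zeta^2(\hf-p)}{\zeta(1-2p)}\bigl(\hat\varphi_+(p)+\hat\varphi_-(p)\bigr)=R(\tau),
\]
by (3.12) and $\sin\pi p=\cos2\pi\tau$. The integrand of (2.2) is $O(x^{-3/2-\RE(p+\xi)-1/2})$ as $x\to\infty$, and $|\RE p|<\hf$ when $\hf<\RE\tau<\frac34$. So $R(\tau)$ is regular in that strip, and (2.4) follows for $\hf<\tau<\frac34$.

Finally let $\tau\downarrow\frac34$. The ratio $|\zeta(1+p+ir)/\zeta(1+2ir)|$ stays bounded near $r=0$, because $|r|\le|p+ir|$ for real $p$. Thus $\Z_c$ is continuous at $\tau=\frac34$ by dominated convergence, and the other terms are regular there. The proof of Theorem 1 is complete.

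\medskip
\textbf{Remark.} As $\tau\downarrow\hf$, the function $W_\tau$ satisfies (3.5) uniformly with $\theta=1$. By Lemma 1, the terms $\Z_d$, $\Z_c$, $\Z_h$ are then continuous at $\tau=\hf$, as is $\mathcal L(g;\tau)$. So we also obtain Motohashi's decomposition on the critical line, with the limit of $\Z_r$ as main term.

\head{4. The main term}

This section only compares notation; nothing in it was used above. In [IM], $\Z_r$ consists of the term with $g$ and $g'$, and of the value at $u=v=w=z=\tau$ of a sum of functions $M_j(u,v,w,z)$, listed in [IM, (3.66)--(3.73)]. There $M_0$ is the diagonal term, and $M_7,\dots,M_{12}$ are conjugates of $M_1,\dots,M_6$, which double the contribution of the latter. One has
\begin{multline*}
M_2=\zeta(v-u+1)\zeta(z-w+1)\frac{\zeta(v+z)\zeta(u+w-1)}{\zeta(v+z-u-w+2)}\\
\times\int_0^\infty y^{u+w-2}(1+y)^{-w}g_c(\log(1+y))\,dy,
\end{multline*}
and $M_1$ is $M_2$ with $u$ and $v$ interchanged. In $M_3$ the trigonometric factors reduce to $2\cos\frac\pi2(z-w)$, and the Barnes integral [IM, (3.79)] equals
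\[
\Gamma(z-w)\int_0^\infty y^{u+z-2}(1+y)^{-z}g_c(\log(1+y))\,dy.
\]
By the functional equation of $\zeta(z-w)$, therefore, $M_3$ is $M_2$ with $w$ and $z$ interchanged. In the same way $M_4$ arises from $M_1$. At $(u,v,w,z)=(\tau-a,\tau+a,\tau-b,\tau+b)$, the substitution $y=1/x$ gives
\[
M_1+M_2+M_3+M_4=\sum_{\epsilon,\epsilon'=\pm1}\zeta(1+2\epsilon a)\zeta(1+2\epsilon'b)\Phi(\epsilon a,\epsilon'b),
\]
and this tends to $\hf P(\tau)$ as $a,b\to0$. The factor $\Xi$ of [IM] at $u=v=w=z=\tau$ is our (2.2), by [IM, (3.56)]. So for $\tau<\frac34$ the terms $M_5$ and $M_6$ add up to $\hf R(\tau)$. For $\tau>\frac34$ they are absent. The two main terms thus agree, apart from two slips in [IM].

\medskip
a) In [IM, (2.4)], $g'((\tau-1)i)$ should read $g'((1-\tau)i)$. The sign is lost in the last line of [IM, (3.8)]. Our $Q(\tau)$ agrees at $\tau=\hf$ with [BM, (1.19)].

\medskip
b) At $\tau=\frac34$, formula [IM, (3.88)] retains $M_6$ and $M_{12}$. Each equals $-\frac2\pi\zeta^4(\hf)\Xi(0)$, which is non-zero for $g(t)=e^{-t^2}$. They must be omitted, as the limit $\tau\downarrow\frac34$ in Section 3 shows. The indented path in [IM, (3.86)] passes a simple pole at the origin, whose half-residue cancels $M_6$.

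\head{References}

\begin{description}
\item[{[A]}] F.V. Atkinson, `The mean-value of the Riemann zeta function', \emph{Acta Math.} \textbf{81} (1949), 353--376.
\item[{[BHKM]}] V. Blomer, P. Humphries, R. Khan and M.B. Milinovich, `Motohashi's fourth moment identity with non-archimedean test functions and applications', \emph{Compositio Math.} \textbf{156} (2020), 1004--1038.
\item[{[BM]}] R.W. Bruggeman and Y. Motohashi, `A new approach to the spectral theory of the fourth moment of the Riemann zeta-function', \emph{J. reine angew. Math.} \textbf{579} (2005), 75--114; arXiv:math/0310104.
\item[{[IM]}] A. Ivi\'c and Y. Motohashi, `The moments of the Riemann zeta-function. Part I: The fourth moment off the critical line', \emph{Functiones et Approximatio} \textbf{35} (2006), 133--181; arXiv:math/0408022.
\item[{[J]}] M. Jutila, `Lectures on a method in the theory of exponential sums', \emph{Tata Institute of Fundamental Research}, Bombay, 1987.
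\item[{[K]}] N.V. Kuznetsov, `Convolution of the Fourier coefficients of the Eisenstein--Maass series', \emph{Zap. Nauchn. Sem. LOMI} \textbf{129} (1983), 43--84.
\item[{[Kw]}] C.-H. Kwan, `Spectral moment formulae for $GL(3)\times GL(2)$ $L$-functions I: The cuspidal case', arXiv:2112.08568.
\item[{[L]}] N.N. Lebedev, `Special functions and their applications', \emph{Dover}, New York, 1972.
\item[{[Mo1]}] Y. Motohashi, `An explicit formula for the fourth power mean of the Riemann zeta-function', \emph{Acta Math.} \textbf{170} (1993), 181--220.
\item[{[Mo2]}] Y. Motohashi, `The binary additive divisor problem', \emph{Ann. Sci. \'Ecole Norm. Sup.} (4) \textbf{27} (1994), 529--572.
\item[{[Mo3]}] Y. Motohashi, `Spectral theory of the Riemann zeta-function', \emph{Cambridge University Press}, Cambridge, 1997.
\item[{[MV]}] P. Michel and A. Venkatesh, `The subconvexity problem for $GL_2$', \emph{Publ. Math. IH\'ES} \textbf{111} (2010), 171--271.
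\item[{[N]}] P.D. Nelson, `Eisenstein series and the cubic moment for $PGL_2$', arXiv:1911.06310.
\item[{[T]}] E.C. Titchmarsh, `The theory of the Riemann zeta-function' (2nd ed.), \emph{Clarendon Press}, Oxford, 1986.
\item[{[W]}] G.N. Watson, `A treatise on the theory of Bessel functions' (2nd ed.), \emph{Cambridge University Press}, Cambridge, 1944.
\item[{[Wu]}] H. Wu, `On Motohashi's formula', arXiv:2001.09733.
\end{description}

\end{document}
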